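\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Comp}{\mathrm{Comp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\title[Generating congruence preserving functions]{An elementary proof of the finite generation criterion for congruence preserving functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aichinger, Lazi\'c and Mudrinski determined when the clone of congruence preserving functions is finitely generated for finite $p$-groups, for a larger class of expanded groups, and for finite Mal'cev algebras with simple congruence lattice. We give one short proof of all three results. It uses no commutator theory.
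\end{abstract}

\maketitle

\section{Motivation}\label{sec:mot}

The operations that preserve all congruences of a finite algebra form a clone. This clone may or may not be finitely generated; for the group $\Z_4\times\Z_2$ it is not \cite{Ai02}. E.~Aichinger, M.~Lazi\'c and N.~Mudrinski \cite{ALM} showed that for many algebras the answer can be read off the congruence lattice. For groups, their result is the following.

\begin{thm}[{\cite[Theorem~2.2]{ALM}}]\label{thm:pgroups}
Let $G$ be a finite $p$-group, and let $N_0<\dots<N_l$ be the normal subgroups that are comparable with every normal subgroup. The clone of congruence preserving functions of $G$ is finitely generated if and only if each interval $\I[N_i,N_{i+1}]$ of the normal subgroup lattice has two elements or is not a union of two proper subintervals.
\end{thm}

Their main theorem extends this to expanded groups. Its proof reduces the problem to a single interval by transferring generators to and from quotients and induced algebras. For a single interval, one direction rests on the theory of higher commutators \cite{AM10,AM13}. The other rests on the theorem that nilpotent Mal'cev algebras of finite type and prime power order are supernilpotent (see \cite[Chapter~14]{FM} and \cite{Ke}). The later papers \cite{Ai18,AH} on splitting congruence lattices use the same tools. In \cite{Ai19}, Aichinger reproved the supernilpotence theorem by constructing a nilpotent expansion with a group operation and estimating degrees of polynomials over a finite field.

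The proof given here needs none of these results, and no transfer of generators. To generate a congruence preserving function, we interpolate it on the coordinate hyperplanes through a point. A short induction shows that the interpolant is then correct, modulo the bottom of the interval, on a whole congruence class, and ternary switching functions patch the classes together. To refute finite generation, we use the second isomorphism theorem to identify every chief factor of an interval with one at its top. This gives coordinates over $\F_p$ directly, and a degree estimate in the spirit of \cite{Ai19} ends the proof. Both arguments work for all finite Mal'cev algebras, and the first also bounds the arity of the generators.

\section{Results}\label{sec:results}

A \emph{Mal'cev algebra} is an algebra $\A$ with a term operation $m$ such that $m(x,y,y)=m(y,y,x)=x$. Every expanded group is one, with $m(x,y,z)=x-y+z$. An operation on $A$ is \emph{compatible} if it preserves all congruences of $\A$. We write $\Comp(\A)$ for the clone of compatible operations and $\Comp_n(\A)$ for its $n$-ary part.

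\begin{de}
Let $\LL$ be a finite lattice, and write $\I[\tau,\sigma]:=\{\alpha\in\LL\mid\tau\le\alpha\le\sigma\}$.
\begin{enumerate}
\item An element \emph{cuts} $\LL$ if it is comparable with all elements of $\LL$. A \emph{segment} of $\LL$ is an interval $\I[\tau,\sigma]$ between consecutive cutting elements $\tau<\sigma$.
\item An interval $\I[\tau,\sigma]$ \emph{splits} if it has elements $\delta<\sigma$ and $\eps>\tau$ with $\I[\tau,\sigma]=\I[\tau,\delta]\cup\I[\eps,\sigma]$.
\item $\LL$ is \emph{$\M_2$-free} if none of its intervals is a four element Boolean lattice.
\end{enumerate}
\end{de}

\begin{thm}\label{thm:main}
Let $\A$ be a finite Mal'cev algebra whose congruence lattice is $\M_2$-free or simple. Then the following are equivalent:
\begin{enumerate}
\item $\Comp(\A)$ is finitely generated.
\item Every segment of $\Con(\A)$ has exactly two elements or does not split.
\end{enumerate}
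\end{thm}

For expanded groups with $\M_2$-free ideal lattice this is \cite[Theorem~2.4]{ALM}. A nontrivial simple lattice is its own only segment, so the simple case is \cite[Theorem~2.6]{ALM}. We prove each implication in a more precise form. The \emph{height} of an interval is the number of steps in a longest chain in it.

\begin{thm}\label{thm:suff}
Let $\A$ be a finite Mal'cev algebra such that every segment of $\Con(\A)$ has exactly two elements or does not split. If $k\ge3$ and all segments have height at most $k+1$, then $\Comp_k(\A)$ generates $\Comp(\A)$.
\end{thm}

This contains \cite[Theorem~2.5]{ALM}, where finiteness is tacitly assumed.

We write $\alpha\prec\beta$, and call $\I[\alpha,\beta]$ \emph{prime}, if this interval has two elements. We write $\I[\alpha,\beta]\nearrow\I[\alpha',\beta']$ if $\alpha=\beta\wedge\alpha'$ and $\beta'=\beta\vee\alpha'$. \emph{Projectivity} is the equivalence relation on intervals generated by $\nearrow$.

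\begin{thm}\label{thm:nec}
Let $\A$ be a finite Mal'cev algebra. Suppose that some segment of $\Con(\A)$ has more than two elements and splits, and that any two of its prime intervals are projective. Then $\Comp(\A)$ is not finitely generated.
\end{thm}

All theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries from universal algebra and lattice theory}\label{sec:prel}

From now on, $\A$ is a finite algebra with Mal'cev term operation $m$. For tuples, $\bar x\equiv_\alpha\bar y$ is meant componentwise, and $\bar a/\alpha:=\{\bar x\mid\bar x\equiv_\alpha\bar a\}$. For functions, $f\equiv_\alpha g$ is meant pointwise. A compatible operation and the operation it induces on a quotient are denoted by the same letter.

We use the following textbook facts \cite{MMT}. The congruences of $\A$ permute, that is, $\alpha\vee\beta=\alpha\circ\beta$, and so $\Con(\A)$ is modular. Projective intervals of a modular lattice are isomorphic. In a finite simple modular lattice, any two prime intervals are projective; this last fact is needed only for the simple case of Theorem~\ref{thm:main}.

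The next lemma is essentially \cite[Lemma~6.1]{ALM}, with a shorter proof.

\begin{lem}\label{lem:lattice}
In a segment $\I[\tau,\sigma]$ of a finite $\M_2$-free modular lattice, any two prime intervals are projective.
\end{lem}

\begin{proof}
Let $\beta\ne\beta'$ both cover $\alpha$. The interval $\I[\alpha,\beta\vee\beta']$ has height $2$ and is not Boolean, so it has a third atom $\beta''$. Both $\I[\alpha,\beta]$ and $\I[\alpha,\beta']$ are then projective to $\I[\beta'',\beta\vee\beta']$. Hence the projectivity class of a prime interval $\I[\alpha,\beta]$ depends only on $\alpha$; call it $P(\alpha)$.

If $\tau<\alpha<\sigma$, then some $\theta$ is incomparable with $\alpha$, and $\theta$ lies in the segment. Choose $\beta$ with $\alpha\wedge\theta\prec\beta\le\theta$. Then $\I[\alpha\wedge\theta,\beta]\nearrow\I[\alpha,\alpha\vee\beta]$, so $P(\alpha)=P(\alpha\wedge\theta)$. Since $\tau\le\alpha\wedge\theta<\alpha$, induction gives $P(\alpha)=P(\tau)$.
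\end{proof}

\section{Interpolation of compatible functions}\label{sec:interpolation}

The \emph{cross} at $\bar a\in A^n$ is the set of all $\bar x\in A^n$ with $x_i=a_i$ for at least one $i$. We start with the familiar device of correcting a function in one variable after another (cf.\ \cite[Chapter~14]{FM} and \cite{AM10}).

\begin{lem}\label{lem:interpolate}
Let $n\ge2$, $f\in\Comp_n(\A)$ and $\bar a\in A^n$. The clone generated by $m$ and $\Comp_{n-1}(\A)$ contains a function that agrees with $f$ on the cross at $\bar a$.
\end{lem}

\begin{proof}
Let $\bar x^{(i)}$ be $\bar x$ with its $i$th entry replaced by $a_i$. Put $g_1(\bar x):=f(\bar x^{(1)})$ and
\[
 g_i(\bar x):=m\bigl(g_{i-1}(\bar x),\,g_{i-1}(\bar x^{(i)}),\,f(\bar x^{(i)})\bigr)\qquad(2\le i\le n).
\]
The last two arguments are compatible functions of $n-1$ variables, so each $g_i$ lies in the clone. By induction, $g_i(\bar x)=f(\bar x)$ whenever $x_j=a_j$ for some $j\le i$: for $j=i$ the first two arguments of $m$ are equal, and for $j<i$ the last two are. Thus $g_n$ is as required.
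\end{proof}

The next lemma replaces supernilpotence. The idea of taking the join of all elements not above $\eps$ comes from \cite{AM13}.

\begin{lem}\label{lem:unique}
Let $\I[\tau,\sigma]$ be an interval of $\Con(\A)$ that does not split, let $\eps\in\I[\tau,\sigma]$, and let $n\ge0$ be at least the height of $\I[\tau,\eps]$. If $f,g\in\Comp_n(\A)$ agree on the cross at $\bar a$, and $f\equiv_\eps g$ on $\bar a/\sigma$, then $f\equiv_\tau g$ on $\bar a/\sigma$.
\end{lem}

\begin{proof}
We use induction on $n$. The case $\eps=\tau$, which includes $n=0$, is trivial. Let $\eps>\tau$, and put $Z:=(a_2,\dots,a_n)/\sigma$ and
\[
 X:=\{x\in a_1/\sigma\mid f(x,\bar z)\equiv_\tau g(x,\bar z)\text{ for all }\bar z\in Z\}.
\]
Then $a_1\in X$. Take $\alpha\in\I[\tau,\sigma]$ with $\alpha\not\ge\eps$, and let $x\in X$ and $y\equiv_\alpha x$. For $\bar z\in Z$,
\[
 f(y,\bar z)\equiv_\alpha f(x,\bar z)\equiv_\tau g(x,\bar z)\equiv_\alpha g(y,\bar z).
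\]
So on $Z$ the functions $f(y,\cdot)$ and $g(y,\cdot)$ are congruent modulo $\alpha\wedge\eps$, which is strictly below $\eps$. They agree on the cross at $(a_2,\dots,a_n)$, and the induction hypothesis gives $y\in X$.

Therefore $X$ is a union of $\delta$-classes, where $\delta$ is the join of all such $\alpha$. Since $\I[\tau,\sigma]=\I[\tau,\delta]\cup\I[\eps,\sigma]$ does not split, $\delta=\sigma$. Hence $X=a_1/\sigma$.
\end{proof}

For patching we use a compatible variant of the switching function known from discriminator algebras. It plays the role of the modified projections in \cite[Section~10]{ALM}.

\begin{lem}\label{lem:patch}
Let $\delta\le\sigma$ be congruences such that every congruence is $\le\delta$ or $\ge\sigma$, and let $C$ be a clone containing $\Comp_3(\A)$. Let $\bar a\in A^n$, and let $g,g'\in C$ be $n$-ary with $g\equiv_\sigma g'$ on $\bar a/\delta$. Then $C$ contains the function that equals $g'$ on $\bar a/\delta$ and $g$ elsewhere.
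\end{lem}

\begin{proof}
For $b\in A$, define
\[
 s_b(x,u,v):=\begin{cases} v&\text{if } x\equiv_\delta b\text{ and }u\equiv_\sigma v,\\ u&\text{otherwise.}\end{cases}
\]
This function preserves each $\alpha\le\delta$, because $\alpha$-related triples fall under the same case. It preserves each $\alpha\ge\sigma$, because $s_b(x,u,v)\equiv_\sigma u$. So $s_b\in C$. Since $s_b(x,u,u)=u$, the required function is
\[
 s_{a_1}\bigl(x_1,g(\bar x),s_{a_2}(x_2,g(\bar x),\dots s_{a_n}(x_n,g(\bar x),g'(\bar x))\dots)\bigr).\qedhere
\]
\end{proof}

\section{Coordinates on a segment}\label{sec:coordinates}

In this section, $\I[\tau,\sigma]$ is a segment of $\Con(\A)$ with more than two elements in which any two prime intervals are projective. It has two distinct coatoms $\gamma,\gamma'$, since a unique coatom would cut $\Con(\A)$. For $x\in A$, let
\[
 V_x:=\{u/\gamma\mid u\equiv_\sigma x\}.
\]
These sets partition $A/\gamma$. The bijections in the next lemma are those of the second isomorphism theorem. In \cite[Lemma~7.2]{ALM} they serve for counting; we also use that they commute with the operations.

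\begin{lem}\label{lem:rho}
For $\alpha\prec\beta$ in $\I[\tau,\sigma]$, there is a map $\rho:\beta\to A/\gamma$ such that
\begin{enumerate}
\item $\rho(x,x)=x/\gamma$ for all $x\in A$;
\item for each $x\in A$, the rule $u/\alpha\mapsto\rho(u,x)$ defines a bijection from $\{u/\alpha\mid u\equiv_\beta x\}$ to $V_x$;
\item $\rho(f(\bar u),f(\bar x))=f(\rho(u_1,x_1),\dots,\rho(u_k,x_k))$ for all $k$, all $f\in\Comp_k(\A)$ and all $\bar u\equiv_\beta\bar x$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\I[\alpha_1,\beta_1]\nearrow\I[\alpha_2,\beta_2]$. For each $x\in A$, the map
\[
 \varphi_x:\{u/\alpha_1\mid u\equiv_{\beta_1}x\}\to\{u/\alpha_2\mid u\equiv_{\beta_2}x\},\qquad u/\alpha_1\mapsto u/\alpha_2,
\]
is injective because $\alpha_1=\beta_1\wedge\alpha_2$, and surjective because $\beta_2=\beta_1\circ\alpha_2$. It sends the class of $x$ to the class of $x$, and
$\varphi_{f(\bar x)}\circ f=f\circ(\varphi_{x_1}\times\dots\times\varphi_{x_k})$ for compatible $f$. Families of bijections with these two properties can be inverted and composed. So there is such a family $(\varphi_x)_{x\in A}$ leading from $\I[\alpha,\beta]$ to the projective interval $\I[\gamma,\sigma]$. Put $\rho(u,x):=\varphi_x(u/\alpha)$.
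\end{proof}

The following structure is well known for abelian chief factors \cite{FM}. Here it comes straight from $\rho$.

\begin{lem}\label{lem:affine}
For some prime $p$, the sets $V_x$ can be made into $\F_p$-vector spaces so that $m(u,v,w)=u-v+w$ in each of them, and every compatible $f$ induces affine maps $V_{x_1}\times\dots\times V_{x_k}\to V_{f(\bar x)}$.
\end{lem}

\begin{proof}
Take $\rho$ for $\gamma'\prec\sigma$. If $w\equiv_\sigma x\equiv_{\gamma'}y$, then $m(w,x,y)\equiv_{\gamma'}w$, and Lemma~\ref{lem:rho} gives
\begin{equation}\label{eq:graph}
 m\bigl(\rho(w,x),x/\gamma,y/\gamma\bigr)=\rho\bigl(m(w,x,y),m(x,x,y)\bigr)=\rho(w,y).
\end{equation}
By Lemma~\ref{lem:rho}(2) and $\sigma=\gamma'\circ\gamma$, every triple in a set $V_a^3$ has the form $(\rho(w,x),x/\gamma,y/\gamma)$ with such $w,x,y$. Given $k$ such triples and $f\in\Comp_k(\A)$, we may apply first $m$ and then $f$, or first $f$ and then $m$. By \eqref{eq:graph} and Lemma~\ref{lem:rho}(3), both results equal $\rho(f(\bar w),f(\bar y))$. So $f$ commutes with $m$ on the sets $V_a$. In particular, $m$ commutes with itself.

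The usual argument now gives the group structure. In each of the sets choose an element $0$, and put $u+v:=m(u,0,v)$. Then $0$ is neutral and $m$ is additive. In particular $(u+u')+(v+v')=(u+v)+(u'+v')$, so $+$ is commutative and associative. Additivity also gives $m(u,v,w)=u+m(0,v,0)+w$, and $m(v,v,0)=0$ shows that $m(0,v,0)=-v$. Since $f$ commutes with $u-v+w$, it is a group homomorphism plus a constant.

As $\gamma<\sigma$, one of these groups has an element of prime order $p$. By what we have just proved, the equivalence relation $\{(x,y)\in\sigma\mid p\,(x/\gamma-y/\gamma)=0\}$ is preserved by all compatible operations, so it is a congruence. It properly contains $\gamma$, and hence equals $\sigma$. Thus $p$ annihilates every $V_x$.
\end{proof}

\begin{lem}\label{lem:pi}
For $\alpha\prec\beta$ in $\I[\tau,\sigma]$, there is a map $\pi$ on $A$ with $\pi(x)\in V_x$ such that
\begin{enumerate}
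\item if $x\equiv_\beta y$ and $\pi(x)=\pi(y)$, then $x\equiv_\alpha y$;
\item for $f\in\Comp_k(\A)$, the difference $\pi(f(\bar x))-f(\pi(x_1),\dots,\pi(x_k))$ depends only on $\bar x/\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\rho$ for $\alpha\prec\beta$. Choose a representative in each $\beta$-class, let $r(x)$ be that of $x/\beta$, and put $\pi(x):=\rho(x,r(x))$. Then (1) follows from Lemma~\ref{lem:rho}(2). For (2), let $y:=f(\bar x)$ and $s:=f(r(x_1),\dots,r(x_k))$, so that $r(y)=r(s)$. Applying $m$ to the pairs $(y,s)$, $(s,s)$, $(s,r(s))$ gives $(y,r(y))$. Hence Lemma~\ref{lem:rho}(3) yields
\[
 \pi(y)=\rho(y,s)-\rho(s,s)+\pi(s)=f(\pi(x_1),\dots,\pi(x_k))-\rho(s,s)+\pi(s),
\]
and $s$ depends only on $\bar x/\beta$.
\end{proof}

\section{The proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
The clone $C$ generated by $\Comp_k(\A)$ contains all compatible functions of arity at most $k$. Let $n>k$, assume inductively that $\Comp_{n-1}(\A)\subseteq C$, and let $f\in\Comp_n(\A)$. For each $\bar a\in A^n$, Lemma~\ref{lem:interpolate} provides $g_{\bar a}\in C$ that agrees with $f$ on the cross at $\bar a$.

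Modulo the largest congruence, $f$ is congruent to a member of $C$, and we want the same modulo the smallest. So it suffices to take a segment $\I[\tau,\sigma]$ and $g\in C$ with $g\equiv_\sigma f$, and to find a member of $C$ that is congruent to $f$ modulo $\tau$.

Put $\delta:=\tau$ if the segment has two elements, and $\delta:=\sigma$ otherwise. In both cases, every congruence is $\le\delta$ or $\ge\sigma$. From $g_{\bar a}(\bar a)=f(\bar a)$ we get $g_{\bar a}\equiv_\delta f$ on $\bar a/\delta$. It follows that
\[
 g_{\bar a}\equiv_\tau f\quad\text{on }\bar a/\delta,
\]
trivially in the first case, and by Lemma~\ref{lem:unique} with $\eps=\sigma$ in the second. In particular, $g_{\bar a}\equiv_\sigma g$ on $\bar a/\delta$. Run through the finitely many classes $\bar a/\delta$, and on each of them replace $g$ by $g_{\bar a}$. By Lemma~\ref{lem:patch}, no step leaves $C$. The resulting function is congruent to $f$ modulo $\tau$.
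\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $\I[\tau,\sigma]$ be the given segment; we use the notation of Section~\ref{sec:coordinates}. Suppose that $\Comp(\A)$ is finitely generated, and hence generated by $\Comp_k(\A)$ for some $k\ge1$. Choose a chain $\sigma=\beta_0\succ\beta_1\succ\dots\succ\beta_h=\tau$, and let $\pi_j$ be the map of Lemma~\ref{lem:pi} for $\beta_j\prec\beta_{j-1}$. By Lemma~\ref{lem:pi}(1),
\begin{equation}\label{eq:determine}
 \text{within a $\sigma$-class, $\pi_1(x),\dots,\pi_j(x)$ determine $x/\beta_j$.}
\end{equation}
Put $D:=pkh\,|A|$, and fix $n>D^h$.

A map from $\{0,1\}^n$ to a finite $\F_p$-vector space $W$ is a unique multilinear polynomial in $z_1,\dots,z_n$ with coefficients in $W$, and so it has a degree. Applying an affine map to its values does not raise the degree. Applying an arbitrary map from $W$ to an $\F_p$-vector space multiplies the degree by at most $(p-1)\dim W$, because each such map is a polynomial of degree at most $p-1$ in each coordinate.

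Let $R$ be the set of all $t:\{0,1\}^n\to A$ whose range lies in one $\sigma$-class and which satisfy
\[
 \deg(\pi_j\circ t)\le D^j\qquad(1\le j\le h).
\]
We claim that $t:=f(t_1,\dots,t_k)\in R$ for $f\in\Comp_k(\A)$ and $t_1,\dots,t_k\in R$. Clearly the range of $t$ lies in one $\sigma$-class. By Lemma~\ref{lem:pi}(2) and \eqref{eq:determine},
\[
 \pi_j\circ t=f(\pi_j\circ t_1,\dots,\pi_j\circ t_k)+G_j\bigl((\pi_l\circ t_i)_{l<j,\ i\le k}\bigr)
\]
for some map $G_j$ on a space of dimension at most $kh\,|A|$. The first summand has degree at most $D^j$ by Lemma~\ref{lem:affine}. The second has degree at most $D\cdot D^{j-1}$ (for $j=1$ it is constant). This proves the claim. Consequently, $R$ is closed under all compatible operations.

Now let $\delta<\sigma$ and $\eps>\tau$ witness that the segment splits. Since $\tau$ and $\sigma$ cut $\Con(\A)$, every congruence of $\A$ is $\le\delta$ or $\ge\eps$. Choose $(a,b)\in\sigma\setminus\delta$ and $(c,d)\in\eps\setminus\tau$. As in \cite{ALM}, consider
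\[
 e(x_1,\dots,x_n):=\begin{cases}c&\text{if }x_i\equiv_\delta a\text{ for all }i,\\ d&\text{otherwise.}\end{cases}
\]
This function is constant on $\delta$-classes and has its range in one $\eps$-class, so it is compatible. Let $t_i(\bar z):=a$ if $z_i=1$, and $t_i(\bar z):=b$ if $z_i=0$. Each $\pi_j\circ t_i$ has degree at most $1$, so $t_i\in R$, and therefore $t:=e(t_1,\dots,t_n)\in R$. But
\[
 \pi_j(t(\bar z))=\pi_j(d)+z_1z_2\cdots z_n\,\bigl(\pi_j(c)-\pi_j(d)\bigr),
\]
and by \eqref{eq:determine} we have $\pi_j(c)\ne\pi_j(d)$ for some $j$. For this $j$ the degree is $n>D^h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:suff} gives (2)$\Rightarrow$(1). Any two prime intervals in a segment are projective, by Lemma~\ref{lem:lattice} if $\Con(\A)$ is $\M_2$-free, and by the fact recalled in Section~\ref{sec:prel} if it is simple. So Theorem~\ref{thm:nec} gives (1)$\Rightarrow$(2).
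\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pgroups}]
Two distinct minimal normal subgroups of a quotient of $G$ generate a central subgroup isomorphic to $\Z_p\times\Z_p$, which contains $p+1\ge3$ minimal normal subgroups. Hence the normal subgroup lattice of $G$ is $\M_2$-free, as observed in \cite{ALM}, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
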